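\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\src}{source}
\DeclareMathOperator{\snk}{sink}

\title[Lattices on 1-skeleta and nonrevisiting paths]{Lattices on 1-skeleta of polytopes: a proof of Hersh's nonrevisiting conjecture, and the necessity of its hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(P,\bc)$ be the graph of a $d$-polytope $P$ with $n$ facets, oriented by a generic linear functional $\bc$. Hersh conjectured that if $P$ is simple and $G(P,\bc)$ is the Hasse diagram of a lattice, then no directed path returns to a face that it has left. We prove this conjecture, assuming in place of simplicity only that any two edges directed away from a vertex span a 2-face. This covers directionally simple polytopes, answering a question of Gaetz. For these polytopes an open interval is homotopy equivalent to a sphere if it comes from a face, and is contractible otherwise.

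We then examine each hypothesis. Without simplicity, the diameter and the lengths of all directed paths are still at most $n-d$, but the conjecture and the topological statement both fail in dimension 3. Without the lattice property, even the length bound fails: there are simple polytopes with $n\le 11d$ for which $G(P,\bc)$ is a Hasse diagram with a directed path of length $2^{d/2}$. In fixed dimension such paths can have length of order $n^{\lfloor d/2\rfloor}$, the largest order possible in any polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\reals^d$ be a $d$-polytope with $n$ facets, and let $\bc\in\reals^d$ be a cost vector that is {\bf generic}, meaning not orthogonal to any edge. Directing each edge towards its endpoint of larger cost gives an acyclic directed graph $G(P,\bc)$. Its directed paths are the routes available to the simplex method. One says that $G(P,\bc)$ has the {\bf nonrevisiting property} if every directed path with both ends in a face lies entirely in that face. This property bounds the length of every directed path by $n-d$, whereas the cubes of Klee and Minty \cite{KM} have directed paths of exponential length.

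Hersh \cite{He} observed that nonrevisiting for edges says exactly that $G(P,\bc)$ is the Hasse diagram of a poset. She studied the case in which $P$ is simple and this poset is a lattice $L$. Her main theorems state that the join of a set of upper covers of $u\in L$ is the sink of the face that they span together with $u$, and that each open interval of $L$ is homotopy equivalent to a ball or a sphere. She conjectured the stronger statement that $G(P,\bc)$ has the nonrevisiting property \cite[Conjecture 1]{He}. She proved this for 3-polytopes, and for spindles whose two distinguished vertices are the source and the sink. In an appendix to \cite{He}, Preu\ss{} proved the bound $n-d$ that the conjecture predicts.

Gaetz \cite{Ga} found that Bruhat interval polytopes of lower intervals also give lattices. These polytopes need not be simple, but they are {\bf directionally simple}: each set of edges directed away from a vertex is the full set of edges at that vertex of some face. He asked whether Hersh's conjecture and theorems extend to this class \cite[\S 1.2.4]{Ga}. Gaetz and Hersh \cite{GH} extended the theorem on joins. They obtained the topological theorem for these Bruhat interval polytopes, and noted that their argument applies in the directionally simple case whenever the nonrevisiting property is known.

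Our first result, proven as Theorem~\ref{faces-are-intervals}, settles the conjecture under a hypothesis weaker than directional simplicity.

\begin{thm}\label{intro-main}
Let $G(P,\bc)$ be the Hasse diagram of a lattice $L$. Suppose that any two edges directed away from the same vertex lie in a common 2-face, as is the case when $P$ is simple or directionally simple. Then the vertex set of each face of $P$ is an interval of $L$. In particular, $G(P,\bc)$ has the nonrevisiting property.
\end{thm}

The proof is a short induction that treats faces of all dimensions at once. One consequence is that a simple polytope can carry such a lattice only if its dual is flag (Corollary~\ref{helly}). Another is that the conditional result of \cite{GH} becomes unconditional, which completes the answer to Gaetz's question (Theorem~\ref{topology}).

\begin{thm}\label{intro-topology}
Let $G(P,\bc)$ be directionally simple and the Hasse diagram of a lattice, and let $u<v$. The order complex of $(u,v)$ is homotopy equivalent to the sphere $S^{k-2}$ if $[u,v]$ is the vertex set of a $k$-face, and is contractible otherwise.
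\end{thm}

Hersh also raised the possibility that her conjecture holds with fewer hypotheses \cite[\S 6]{He}. We show that neither simplicity nor the lattice property can be omitted, and that the two play different roles. For arbitrary polytopes, the length bound survives but the structure theorems do not.

\begin{thm}\label{intro-nonsimple}
If $P$ is any $d$-polytope with $n$ facets and $G(P,\bc)$ is the Hasse diagram of a lattice, then every directed path has length at most $n-d$, and the undirected graph of $P$ has diameter at most $n-d$. However, for each $d\ge 3$ there is such a pair $(P,\bc)$ in which a directed path revisits a facet and the M\"obius function takes the value $2^{\lfloor d/3\rfloor}$.
\end{thm}

It was suggested in \cite{He} that the long paths in the Klee--Minty cubes are closely tied to the failure of their graphs to be Hasse diagrams. Our last result shows that being a Hasse diagram does not by itself prevent long paths.

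\begin{thm}\label{intro-long}
For all integers $k\ge 1$ and $a\ge 2$ there are a simple $2k$-polytope $P$ with at most $(8a+6)k$ facets and a generic $\bc$ such that $G(P,\bc)$ is the Hasse diagram of a poset and has a directed path of length at least $a^k$. This path visits one facet on at least $a^{k-1}$ separate occasions.
\end{thm}

Taking $a=2$ gives paths of length $2^{d/2}$ with $n\le 11d$. For all even $d$ and all $n\ge 11d$, the theorem matches the Upper Bound Theorem up to an absolute constant in the base of the exponential (Corollary~\ref{order}). The same construction shows that Hersh's topological theorem needs the lattice property (Example~\ref{mobius-two}).

Section~\ref{background} reviews background, and Section~\ref{main-section} proves Theorems~\ref{intro-main} and~\ref{intro-topology}. Theorem~\ref{intro-nonsimple} is proven in Section~\ref{nonsimple-section} and Theorem~\ref{intro-long} in Section~\ref{long-section}. Section~\ref{further} lists some remaining questions.

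\section{Background}\label{background}

We refer to \cite{Zi} for polytopes and to \cite{St} for posets. Polytopes have dimension at least one, and $P$ counts as a face of itself. The length of a path is its number of edges.

An acyclic orientation of the graph of $P$ is {\bf facial} if its restriction to each face $F$ has a unique source, $\src(F)$, and a unique sink, $\snk(F)$. Every $G(P,\bc)$ is facial. Given a facial orientation, write $u\le v$ if there is a directed path from $u$ to $v$. This poset has a least element $\hat 0$ and a greatest element $\hat 1$. By following edges of $F$ for as long as possible, one sees that
\begin{equation}\label{between}
\src(F)\le x\le\snk(F)\qquad\text{for every vertex $x$ of $F$.}
\end{equation}
The boundary of a 2-face consists of two directed paths from its source to its sink, and these meet only at their ends.

An acyclic directed graph is a {\bf Hasse diagram} if each edge $u\to v$ is the only directed path from $u$ to $v$. Its edges are then the cover relations of the associated poset, and we call $v$ an {\bf upper cover} of $u$. Distinct upper covers of an element are incomparable.

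A finite poset is a {\bf lattice} if any two elements $x,y$ have a join $x\vee y$ and a meet $x\wedge y$. An element of a finite lattice is {\bf meet-irreducible} if it has exactly one upper cover. Each element is the meet of the meet-irreducible elements weakly above it. The {\bf atoms} of an interval $[u,v]$ are the upper covers of $u$ that lie in it. In forming joins of sets of upper covers of $u$, we put $\bigvee\emptyset=u$.

For $u<v$, the {\bf order complex} $\Delta(u,v)$ is the simplicial complex of chains in the open interval $(u,v)$. If this interval is empty, we regard $\Delta(u,v)$ as the sphere $S^{-1}$. The {\bf M\"obius function} is determined by $\mu(u,u)=1$ and $\sum_{u\le z\le v}\mu(u,z)=0$ for $u<v$. By Hall's theorem, $\mu(u,v)$ is the reduced Euler characteristic of $\Delta(u,v)$. It therefore lies in $\{0,\pm1\}$ whenever $\Delta(u,v)$ is homotopy equivalent to a ball or a sphere.

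\begin{thm}[Crosscut Theorem, see {\cite[Theorem 10.8]{Bj}}]\label{crosscut}
Let $u<v$ in a finite lattice, and let $A$ be the set of atoms of $[u,v]$. Then $\Delta(u,v)$ is homotopy equivalent to the simplicial complex $\{S\subseteq A:\bigvee S\ne v\}$.
\end{thm}

\section{Faces as intervals}\label{main-section}

The results of this section hold for all facial orientations, whether or not they come from cost vectors.

\begin{defn}
A facial orientation has the {\bf 2-face property} if any two edges directed away from the same vertex lie in a common 2-face. It is {\bf directionally simple} if, for each vertex $u$ and each set $S$ of out-neighbors of $u$, there is a face $F_S$ containing $u$ in which the neighbors of $u$ are exactly the elements of $S$.
\end{defn}

A face containing $u$ is determined by its edges at $u$, so $F_S$ is unique. In the directionally simple case, every set of vertices of the vertex figure of $F_S$ at $u$ is the vertex set of a face. This vertex figure is thus a simplex, and $\dim F_S=|S|$. Hence directional simplicity implies the 2-face property. Every facial orientation of a simple polytope is directionally simple.

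The next proof uses downward induction on a vertex together with the join of two of its upper covers. This device appears in \cite[Lemma 2.1]{BEZ} and in Hersh's treatment of 2-faces \cite[Theorem 4.6]{He}, where it is combined with the fact that two 2-faces share at most an edge. Here the inductive statement ranges over all faces.

\begin{thm}\label{faces-are-intervals}
Suppose that a facial orientation of a polytope $P$ has the 2-face property and is the Hasse diagram of a lattice. Then each face $F$ has vertex set $[\src(F),\snk(F)]$. Consequently, every directed path with both ends in $F$ lies in $F$.
\end{thm}

\begin{proof}
By \eqref{between}, it suffices to prove the following statement for each vertex $u$:
\[
(*_u)\qquad [u,\snk(F)]\subseteq F\quad\text{for every face $F$ containing $u$.}
\]
We may assume that $(*_{u'})$ holds for all $u'>u$. Let $F$ be a face containing $u$, and put $t=\snk(F)$. There is nothing to prove if $u=t$. Otherwise $u$ has an upper cover $b$ in $F$.

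We claim that every atom $a$ of $[u,t]$ lies in $F$. Assume $a\ne b$, let $\sigma$ be a 2-face containing $u$, $a$ and $b$, and put $w=a\vee b$. Both $\snk(\sigma)$ and $t$ are upper bounds for $a$ and $b$, so
\[
b\le w\le\snk(\sigma)\qquad\text{and}\qquad b\le w\le t.
\]
Applying $(*_b)$ to $\sigma$ and to $F$ gives $w\in\sigma\cap F$. Since $a$ and $b$ are incomparable, we have $u<b<w$. Thus $\sigma\cap F$ is a face of the polygon $\sigma$ with at least three vertices. It must be all of $\sigma$, and so $a\in F$, as claimed.

Each element of $[u,t]$ other than $u$ lies in $[a,t]$ for some atom $a$ of $[u,t]$. Since $a\in F$, statement $(*_a)$ gives $[a,t]\subseteq F$. This proves $(*_u)$.
\end{proof}

The theorem has consequences for $P$ that make no reference to the orientation.

\begin{cor}\label{helly}
Under the hypotheses of Theorem~\ref{faces-are-intervals}, the following hold.
\begin{enumerate}
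\item Any family of pairwise intersecting faces of $P$ has a common vertex. In particular, if $P$ is simple, then the boundary complex of its dual is a flag simplicial complex.
\item Any two vertices of $P$ are joined by an undirected path that never returns to a face it has left.
\end{enumerate}
\end{cor}

\begin{proof}
If the faces $F_i$ intersect pairwise, then $\src(F_i)\le\snk(F_j)$ for all $i,j$. Hence $\bigvee_i\src(F_i)$ lies in each interval $[\src(F_j),\snk(F_j)]$. This proves (1).

For (2), go from $u$ up to $u\vee v$ along a saturated chain, and then down to $v$ along another. An interval meets each of these chains in a set of consecutive vertices. If it meets the first in $x$ and the second in $y$, then it contains $x\vee y=u\vee v$. So each face meets the whole path in a set of consecutive vertices.
\end{proof}

For simple polytopes, (2) also follows from (1) by the theorem of Adiprasito and Benedetti on flag complexes \cite{AB}.

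We next identify which intervals are faces. The equality $\snk(F_S)=\bigvee S$ in the following lemma is due to Hersh \cite[Theorem 4.7]{He} for simple polytopes and to Gaetz and Hersh \cite[Theorem 3.5]{GH} in general. We include a short derivation from Theorem~\ref{faces-are-intervals}.

\begin{lem}\label{which-intervals}
Suppose that a directionally simple facial orientation is the Hasse diagram of a lattice. For each vertex $u$ and each set $S$ of upper covers of $u$, the face $F_S$ has vertex set $[u,\bigvee S]$.
\end{lem}

\begin{proof}
Put $w=\bigvee S$ and $k=|S|$. The vertex set of $F_S$ is $[u,\snk(F_S)]$, which contains $w$. We must show that $w=\snk(F_S)$. This is clear for $k\le1$. For $k=2$, directed paths from the two elements of $S$ to $w$ stay in the polygon $F_S$, so they can meet only at its sink.

Let $k\ge3$ and suppose that $w\ne\snk(F_S)$. Then some edge $y\to x$ of $F_S$ has $y\le w$ and $x\not\le w$. Choose such an edge with $y$ minimal, and note that $y\ne u$. The vertex $y$ has fewer than $k$ upper covers in $F_S$. Indeed, $k$ of them would span a $k$-face with source $y$ inside the $k$-face $F_S$, whose source is $u$.

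The edge $y\to x$ lies in at least $k-1$ two-dimensional faces of $F_S$, and these contain distinct further edges at $y$. One of these further edges must therefore be directed towards $y$. Let $\sigma$ be the corresponding 2-face, so that $\src(\sigma)<y$. By the minimality of $y$, both upper covers of $\src(\sigma)$ in $\sigma$ are at most $w$. Their join is $\snk(\sigma)$ by the case $k=2$. Hence $x\le\snk(\sigma)\le w$, a contradiction.
\end{proof}

\begin{thm}\label{topology}
Suppose that a directionally simple facial orientation is the Hasse diagram of a lattice. Let $u<v$, and let $A$ be the set of atoms of $[u,v]$. If $v=\bigvee A$, then $[u,v]$ is the vertex set of a face of dimension $|A|$, and $\Delta(u,v)\simeq S^{|A|-2}$. Otherwise $[u,v]$ is not the vertex set of a face, and $\Delta(u,v)$ is contractible.
\end{thm}

\begin{proof}
A face with vertex set $[u,v]$ can only be $F_A$. By Lemma~\ref{which-intervals}, such a face exists exactly when $v=\bigvee A$. The lemma also shows, for $S\subseteq A$, that the atoms below $\bigvee S$ are exactly those in $S$. So no proper subset of $A$ has join $v$. The complex in Theorem~\ref{crosscut} is therefore the boundary of the simplex on $A$ if $v=\bigvee A$, and is the whole simplex otherwise.
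\end{proof}

\section{Lattices on arbitrary polytopes}\label{nonsimple-section}

This section proves Theorem~\ref{intro-nonsimple}. Preu\ss{} bounded directed paths in the simple case by matching irreducible elements of the lattice with facets \cite[Appendix]{He}. An injection is all that his argument requires, and one exists for every polytope. The same count also bounds the diameter.

\begin{thm}\label{hirsch}
Let $P$ be a $d$-polytope with $n$ facets, and suppose that a facial orientation of $P$ is the Hasse diagram of a lattice. Then every directed path has length at most $n-d$, and the graph of $P$ has diameter at most $n-d$.
\end{thm}

\begin{proof}
Let $M$ be the set of meet-irreducible elements, and let $m\in M$. Since $\{m\}$ is an intersection of facets, some facet contains $m$ but not its unique upper cover. This facet has sink $m$, so it does not contain $\hat1$, and distinct elements of $M$ give distinct facets. At least $d$ facets contain $\hat1$. Hence $|M|\le n-d$.

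Put $M(x)=\{m\in M:m\ge x\}$. Since $x=\bigwedge M(x)$, the set $M(x)$ shrinks strictly along each edge. A directed path from $x$ to $y$ thus has length at most $|M(x)\setminus M(y)|\le n-d$.

Finally, $M(u\vee v)=M(u)\cap M(v)$ for any $u$ and $v$. A path going up from $u$ to $u\vee v$ and then down to $v$ therefore has length at most
\[
|M(u)\setminus M(v)|+|M(v)\setminus M(u)|\le|M|\le n-d.\qedhere
\]
\end{proof}

Cubes attain both bounds. In contrast, Theorems~\ref{faces-are-intervals} and~\ref{topology} do not extend to all polytopes.

\begin{thm}\label{thirteen}
Let $P\subseteq\reals^3$ be defined by
\[
y\ge0,\qquad |x|-y+|z|\le10,\qquad 2|x|+2y+|z|\le20,\qquad |z|\le12,
\]
and let $\bc=(5,0,4)$. Then $G(P,\bc)$ is the Hasse diagram of a lattice. Some directed path revisits a facet of $P$, and some open interval consists of three incomparable elements.
\end{thm}

\begin{proof}
For $0\le h\le12$, the section of $P$ at $z=\pm h$ is the polygon
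\[
\max(0,\,|x|+h-10)\le y\le10-|x|-h/2.
\]
Its corners are $(0,10-h/2)$ and $(\pm(10-3h/4),h/4)$, together with $(\pm(10-h),0)$ if $h\le10$, or $(0,h-10)$ if $h\ge10$. As $h$ varies, these corners trace out the twelve non-horizontal edges of $P$. The horizontal edges are the eight sides of the sections at $z=\pm12$ and the two segments from $(0,10,0)$ to $(\pm10,0,0)$. The third side of the triangular section at $z=0$ lies in only one facet, so it is not an edge.

The table lists the resulting 13 vertices and 22 directed edges. Each vertex is labeled by a subset of $\{1,\dots,5\}$, written without braces.
\[
\begin{array}{c|c|r|l}
\text{label}&\text{vertex}&\text{cost}&\text{out-neighbors}\\ \hline
\emptyset&(-1,3,-12)&-53&1,\ 2,\ 3\\
1&(0,2,-12)&-48&12,\ 13\\
2&(0,4,-12)&-48&12,\ 23\\
3&(-10,0,0)&-50&13,\ 23,\ 34,\ 35\\
12&(1,3,-12)&-43&1234\\
13&(0,0,-10)&-40&1234\\
23&(0,10,0)&0&235,\ 1234\\
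34&(0,0,10)&40&345,\ 1234\\
35&(-1,3,12)&43&235,\ 345\\
235&(0,4,12)&48&12345\\
345&(0,2,12)&48&12345\\
1234&(10,0,0)&50&12345\\
12345&(1,3,12)&53&
\end{array}
\]
The edges are exactly the cover relations among the labels under inclusion. The family of labels has a largest member and is closed under intersection, so it is a lattice.

The facet $y=0$ has vertices $3$, $13$, $34$ and $1234$. The directed path $3\to23\to1234$ leaves this facet and returns to it. The open interval $(3,1234)$ consists of the three incomparable elements $13$, $23$ and $34$.
\end{proof}

In this example $\mu(3,1234)=2$. Taking a product of polytopes, with the sum of their cost functions, gives the product of their lattices, and M\"obius functions multiply. The product of $\lfloor d/3\rfloor$ copies of $P$ with $d-3\lfloor d/3\rfloor$ segments therefore completes the proof of Theorem~\ref{intro-nonsimple}.

\begin{rk}
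In Theorem~\ref{thirteen}, the condition defining directional simplicity holds at every vertex except the one labeled $3$. So Theorems~\ref{faces-are-intervals} and~\ref{topology} become false if their local hypotheses are allowed to fail at even one vertex.
\end{rk}

\section{Simple polytopes whose Hasse diagrams have long paths}\label{long-section}

We prove Theorem~\ref{intro-long} by adding two dimensions at a time. Each step takes a deformed product with a polygon, in the spirit of Klee and Minty \cite{KM} and of Amenta and Ziegler \cite{AZ}. Their constructions reverse edges of one factor, which produces quadrilaterals that are not Hasse diagrams. We reverse no edges. Instead we add chords across certain copies of the polygon, some directed from left to right and some from right to left. A path can then climb the left side of the polygon, cross to the right, cross back to a lower point in a later copy, and climb again.

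\subsection{The directed graphs}

Fix an integer $q\ge2$ and put $p=3q$. Let $B^0$ be the directed polygon with $p+6$ sides formed by the two paths
\[
s\to\ell_0\to\ell_1\to\cdots\to\ell_p\to t\qquad\text{and}\qquad s\to r_0\to r_1\to r_2\to t.
\]
We modify it in two ways, shown in Figure~\ref{chords}.
\begin{itemize}
\item To form $B^+$, subdivide $\ell_{p-1}\ell_p$ and $r_0r_1$ by one new vertex each, and add a {\bf chord} directed from the first new vertex to the second.
\item To form $B^-$, subdivide $r_1r_2$ and $\ell_0\ell_1$ by one new vertex each, and add a chord directed from the first new vertex to the second.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,scale=0.85,every node/.style={inner sep=1.5pt}]
\begin{scope}
\node (s) at (0,0) {$s$};
\node (t) at (0,6) {$t$};
\node (la) at (-1.5,1) {$\ell_0$};
\node (lb) at (-1.5,2) {$\ell_1$};
\node (lc) at (-1.5,3.2) {$\ell_{p-1}$};
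\node (m) at (-1.5,4.1) {$\bullet$};
\node (ld) at (-1.5,5) {$\ell_p$};
\node (ra) at (1.5,1) {$r_0$};
\node (n) at (1.5,2) {$\bullet$};
\node (rb) at (1.5,3) {$r_1$};
\node (rc) at (1.5,5) {$r_2$};
\foreach \i/\j in {s/la,la/lb,lc/m,m/ld,ld/t,s/ra,ra/n,n/rb,rb/rc,rc/t,m/n}
  {\draw[->] (\i)--(\j);}
\draw[->,dashed] (lb)--(lc);
\node at (0,-0.8) {$B^+$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\node (s) at (0,0) {$s$};
\node (t) at (0,6) {$t$};
\node (la) at (-1.5,1) {$\ell_0$};
\node (n) at (-1.5,1.9) {$\bullet$};
\node (lb) at (-1.5,2.8) {$\ell_1$};
\node (lc) at (-1.5,4) {$\ell_{p-1}$};
\node (ld) at (-1.5,5) {$\ell_p$};
\node (ra) at (1.5,1) {$r_0$};
\node (rb) at (1.5,3) {$r_1$};
\node (m) at (1.5,4) {$\bullet$};
\node (rc) at (1.5,5) {$r_2$};
\foreach \i/\j in {s/la,la/n,n/lb,lc/ld,ld/t,s/ra,ra/rb,rb/m,m/rc,rc/t,m/n}
  {\draw[->] (\i)--(\j);}
\draw[->,dashed] (lb)--(lc);
\node at (0,-0.8) {$B^-$};
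\end{scope}
\end{tikzpicture}
\caption{The two polygons with chords.}\label{chords}
\end{figure}

All three graphs are acyclic, and all three are Hasse diagrams. Indeed, an edge whose ends are joined by a second directed path must go from a vertex of outdegree two to a vertex of indegree two. Only a chord does so, and it is the only route from its side of the polygon to the other side.

The next definition specifies the facets over which chords will be placed.

\begin{defn}
Let $P$ be a simple polytope with a generic cost vector $\bc$. A {\bf system of $q$ gates} consists of $3q$ distinct facets $D_i,F_i,U_i$, for $1\le i\le q$, with the following properties.
\begin{enumerate}
\item[(G1)] Each vertex $x$ of $F_i$ lies in exactly one of $D_i$ and $U_i$. If $x\in D_i$, the edge at $x$ not contained in $D_i$ is directed away from $x$. If $x\in U_i$, the edge at $x$ not contained in $U_i$ is directed towards $x$.
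\item[(G2)] For $j\ne i$, the facet $F_i$ is disjoint from $D_j\cup F_j\cup U_j$, and no edge joins $F_i$ to $F_j$.
\end{enumerate}
We call $F_1,\dots,F_q$ the {\bf gates}.
\end{defn}

Suppose we are given such a system, together with signs $\eps_1,\dots,\eps_q\in\{+,-\}$. For a vertex $x$ of $P$, put $B_x=B^{\eps_i}$ if $x\in F_i$, and put $B_x=B^0$ if $x$ lies in no gate. Let $\Gamma$ be the directed graph whose vertices are the pairs $(x,b)$, with $x$ a vertex of $P$ and $b$ a vertex of $B_x$, and whose edges are
\begin{align*}
(x,b)&\to(x,b')&&\text{for $b\to b'$ in $B_x$,}\\
(x,b)&\to(x',b)&&\text{for $x\to x'$ in $G(P,\bc)$ and $b$ in both $B_x$ and $B_{x'}$.}
\end{align*}

\begin{lem}\label{gamma-hasse}
If $G(P,\bc)$ is a Hasse diagram, then so is $\Gamma$.
\end{lem}

\begin{proof}
A directed walk in $\Gamma$ whose ends have the same first coordinate $x$ stays in the copy of $B_x$, because $G(P,\bc)$ is acyclic. Hence $\Gamma$ is acyclic, and each edge of the first kind is the only directed path between its ends.

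Now consider an edge $(x,b)\to(x',b)$, and any directed path with the same ends. Since $G(P,\bc)$ is a Hasse diagram, the first coordinate changes exactly once along this path. So the path consists of a path from $b$ to some $b'$ in $B_x$, the edge $(x,b')\to(x',b')$, and a path from $b'$ to $b$ in $B_{x'}$. By (G2), either $B_x=B_{x'}$ or one of them is $B^0$. In both cases, one of these acyclic graphs contains a subdivision of the other. This forces $b'=b$, and the path is the given edge.
\end{proof}

\subsection{Realization by a polytope}

No single linear functional on a polygon induces the orientations of both $B^+$ and $B^-$, since together they contain a directed cycle. We therefore let the facets $D_i$ and $U_i$ move with the horizontal coordinate of the polygon. This tilts the cost function to the right over some gates and to the left over the others.

\begin{lem}\label{realization}
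Let $P$ be a simple $d$-polytope with $n$ facets, with a generic cost vector, a system of $q$ gates and signs as above. There are a simple $(d+2)$-polytope $Q$ with $n+4q+6$ facets and a generic cost vector $\bc_Q$ such that $G(Q,\bc_Q)=\Gamma$. For each side of $B^0$, the vertices $(x,b)$ with $b$ on that side form the vertex set of a facet of $Q$.
\end{lem}

\begin{proof}
Write $P=\{z\in\reals^d:y_F(z)\ge0\text{ for all facets }F\}$, where $y_F$ is an affine function vanishing on $F$. Since $P$ is simple, each vertex $x$ determines numbers $\lambda_F(x)$, for $F\ni x$, by the identity
\[
\bc\cdot z=\bc\cdot x+\sum_{F\ni x}\lambda_F(x)\,y_F(z).
\]
Here $\lambda_F(x)$ is positive if the edge at $x$ not contained in $F$ is directed away from $x$, and is negative otherwise. For all sufficiently small vectors $w=(w_F)$, the polytope $P_w=\{z:y_F(z)\ge w_F\text{ for all }F\}$ has the same face lattice as $P$. Its vertex corresponding to $x$ has cost
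\begin{equation}\label{moved-cost}
\bc\cdot x+\sum_{F\ni x}\lambda_F(x)\,w_F.
\end{equation}
Regarding each $\eps_i$ as $\pm1$, define
\[
\theta(x)=\sum_{i:\,x\in D_i}\eps_i\lambda_{D_i}(x)-\sum_{i:\,x\in U_i}\eps_i\lambda_{U_i}(x).
\]
For $x\in F_i$, properties (G1) and (G2) show that only one term is present, and that $\theta(x)$ is nonzero with sign $\eps_i$.

\smallskip
{\it Step 1: the polygon.}
Choose $K>2\max_x|\theta(x)|$. Then choose $0<\eta<1/2$ with $2K\eta<|\theta(x)|$ for all vertices $x$ of all gates. In the plane with coordinates $b=(b_1,b_2)$, put $s=(0,-1)$ and $t=(0,1)$. Place $\ell_0,\dots,\ell_p$ on the arc $b_1=b_2^2-1$ and $r_0,r_1,r_2$ on the arc $b_1=1-b_2^2$, in each case with increasing second coordinates in $(-\eta,\eta)$. These points are extreme points of the convex region $|b_1|\le1-b_2^2$, so they are the vertices of a convex polygon $B$. Draw the chords of $B^+$ and $B^-$ as segments between midpoints of the appropriate sides.

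We claim that
\[
g_x(b)=\theta(x)\,b_1+Kb_2
\]
increases strictly along every edge of $B_x$. Along a side of $B$ we have $\Delta b_2>0$ and $|\Delta b_1|\le2\Delta b_2$, so the claim follows from the choice of $K$. If $x\in F_i$, then along the chord of $B_x$ we have $\eps_i\Delta b_1>1$ and $|\Delta b_2|<2\eta$. There the claim follows from the choice of $\eta$.

\smallskip
{\it Step 2: the polytope.}
Let $\varphi_i$ be a nonzero affine function on $\reals^2$ vanishing on the chord of $B^{\eps_i}$. For a parameter $\kappa>0$, put
\[
\omega_{D_i}(b)=\eps_ib_1,\qquad \omega_{U_i}(b)=-\eps_ib_1,\qquad \omega_{F_i}(b)=\kappa\max(0,\varphi_i(b)),
\]
and put $\omega_F=0$ for all other facets. For a parameter $\delta>0$, define
\[
Q=\{(z,b)\in\reals^d\times B:\ y_F(z)\ge\delta\,\omega_F(b)\text{ for all facets $F$ of $P$}\}.
\]
This is a polytope. It is given by one linear inequality for each side of $B$, two for each gate, and one for each other facet of $P$. Given $\kappa$, we take $\delta$ small enough that the fiber $P_{\delta\omega(b)}$ over every $b\in B$ has the same face lattice as $P$.

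For a face $H$ of $P$, let $\mathcal B_H$ be the subdivision of $B$ by the chord of $B^{\eps_i}$ if $H\subseteq F_i$. If $H$ lies in no gate, let $\mathcal B_H$ be the complex of faces of $B$. This is well defined because the gates are disjoint. Assign to $(z,b)\in Q$ the pair $(H,C)$ such that $z$ is in the relative interior of the face $H$ of its fiber and $b$ is in the relative interior of the cell $C$ of $\mathcal B_H$.

The inequalities tight at $(z,b)$ are those for the sides of $B$ containing $b$ and certain ones for the facets containing $H$. For a facet $F\supseteq H$ that is not a gate, its one inequality is tight. For a gate $F_i\supseteq H$, the inequality $y_{F_i}\ge0$ is tight exactly when $\varphi_i(b)\le0$, and $y_{F_i}\ge\delta\kappa\varphi_i$ is tight exactly when $\varphi_i(b)\ge0$. So the set of tight inequalities and the pair $(H,C)$ determine each other. Every pair occurs, and the points assigned to it form a set of dimension $\dim H+\dim C$. Hence the faces of $Q$ correspond to the pairs $(H,C)$, with these dimensions.

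The number of tight inequalities is $(d-\dim H)+(2-\dim C)$. At a vertex this is $d+2$, so $Q$ is simple. The vertices of $Q$ are the pairs $(x,b)$ with $b$ a vertex of $B_x$. An edge of $Q$ pairs either a vertex $x$ with an edge of $B_x$, or an edge $xx'$ of $P$ with a vertex common to $B_x$ and $B_{x'}$. Thus the graph of $Q$ is the undirected graph of $\Gamma$. The facets of $Q$ are the $p+6$ pairs $(P,C)$ with $C$ a side of $B$, which have the stated vertex sets, and the $n+q$ pairs $(F,C)$ with $F$ a facet and $\dim C=2$. Their number is $n+4q+6$.

\smallskip
{\it Step 3: the orientation.}
Let $\bc_Q\cdot(z,b)=\bc\cdot z+\delta Kb_2$. By \eqref{moved-cost}, the vertex $(x,b)$ has cost
\[
\bc\cdot x+\delta\Bigl(g_x(b)+\kappa\sum_{i:\,x\in F_i}\lambda_{F_i}(x)\max(0,\varphi_i(b))\Bigr).
\]
By Step 1, we can fix $\kappa$ so small that, for every $x$, the expression in parentheses increases strictly along each edge of $B_x$. The edges of the first kind are then directed as in $\Gamma$. For sufficiently small $\delta$, the term $\bc\cdot x$ decides the direction of each edge of the second kind, so these are also directed as in $\Gamma$.
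\end{proof}

To iterate the construction we need gates in $Q$. For $1\le j\le p$, let $E_j$ be the facet of $Q$ belonging to the side $\ell_{j-1}\ell_j$.

\begin{lem}\label{new-gates}
The triples $(E_{3i-2},E_{3i-1},E_{3i})$, for $1\le i\le q$, form a system of $q$ gates in $Q$. The corresponding triples of sides form a system of $q$ gates in any convex polygon whose directed graph is $B^0$.
\end{lem}

\begin{proof}
Since $2\le3i-1\le p-1$, the side $\ell_{3i-2}\ell_{3i-1}$ is not subdivided in $B^+$ or $B^-$. So the vertices of $E_{3i-1}$ are the ends of the edges
\[
(x,\ell_{3i-2})\to(x,\ell_{3i-1}),
\]
where $x$ ranges over the vertices of $P$. The tail of such an edge is in $E_{3i-2}$ but not $E_{3i}$, and its head is in $E_{3i}$ but not $E_{3i-2}$. This gives (G1).

For $j\ne i$, neither $\ell_{3i-2}$ nor $\ell_{3i-1}$ lies on the path from $\ell_{3j-3}$ to $\ell_{3j}$. Neither is adjacent to $\ell_{3j-2}$ or $\ell_{3j-1}$ in any of $B^0$, $B^+$ and $B^-$. This gives (G2). The argument for a polygon is the same, with the coordinate $x$ omitted.
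\end{proof}

\subsection{Long paths}

Say that a directed path {\bf makes $N$ laps} if it contains vertices $x_1,\dots,x_{Nq}$, in this order, with $x_j\in F_i$ whenever $j\equiv i\pmod q$.

\begin{proof}[Proof of Theorem~\ref{intro-long}]
Take $q=2a$, with $\eps_i=+$ for odd $i$ and $\eps_i=-$ for even $i$. Let $P_1$ be a convex polygon with directed graph $B^0$. Obtain $P_{k+1}$ from $P_k$ by Lemma~\ref{realization}, always using the gates of Lemma~\ref{new-gates}. Then $P_k$ is a simple $2k$-polytope with
\[
(6a+6)+(k-1)(8a+6)\le(8a+6)k
\]
facets. Its directed graph is a Hasse diagram by Lemma~\ref{gamma-hasse}.

We show that $P_k$ has a directed path making $a^{k-1}$ laps. In $P_1$, the path from $\ell_1$ to $\ell_{p-1}$ makes one lap. Suppose that a path $\gamma$ in $P_k$ makes $N$ laps, with vertices $x_1,\dots,x_{Nq}$ as above. Since $q$ is even, $B_{x_j}$ is $B^+$ for odd $j$ and $B^-$ for even $j$. Start at the vertex $(x_1,\ell_1)$ of $P_{k+1}$, and do the following for $j=1,3,\dots,Nq-1$.
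\begin{enumerate}
\item In the copy of $B^+$ over $x_j$, climb from $\ell_1$ to $\ell_{p-1}$, and continue through the chord to $r_1$.
\item Keeping the second coordinate $r_1$, follow $\gamma$ from $x_j$ to $x_{j+1}$.
\item In the copy of $B^-$ over $x_{j+1}$, go from $r_1$ through the chord to $\ell_1$.
\item Unless $j=Nq-1$, keep the second coordinate $\ell_1$ and follow $\gamma$ from $x_{j+1}$ to $x_{j+2}$.
\end{enumerate}
The result is a directed path in $P_{k+1}$. Each execution of (1) passes through all the gates of $P_{k+1}$ in order, so the path makes $Nq/2=Na$ laps. This completes the induction.

The gates are disjoint. A path making $a^{k-1}$ laps therefore has length at least $2a^k-1\ge a^k$, and it visits $F_1$ on at least $a^{k-1}$ separate occasions.
\end{proof}

\begin{cor}\label{order}
Let $h(d,n)$ be the greatest length of a directed path in $G(P,\bc)$, over all simple $d$-polytopes $P$ with at most $n$ facets and all generic $\bc$ for which $G(P,\bc)$ is a Hasse diagram. For $k\ge1$ and $n\ge22k$,
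\[
\Bigl(\frac{n}{15k}\Bigr)^k\le h(2k,n)\le2\Bigl(\frac{en}{k}\Bigr)^k.
\]
For each fixed $d\ge2$, we have $h(d,n)=\Theta(n^{\lfloor d/2\rfloor})$ as $n\to\infty$.
\end{cor}

\begin{proof}
Put $a=\lfloor(n/k-6)/8\rfloor$. Then $a\ge2$ and $n/k<8a+14\le15a$, so Theorem~\ref{intro-long} gives the lower bound. By McMullen's Upper Bound Theorem (see \cite[\S 8.4]{Zi}), a $2k$-polytope with $m\le n$ facets has at most
\[
\frac{m}{m-k}\binom{m-k}{k}\le2\binom nk\le2\Bigl(\frac{en}{k}\Bigr)^k
\]
vertices. For odd $d$, taking the product with a segment shows that $h(d,n+2)\ge h(d-1,n)$, and the Upper Bound Theorem again gives $O(n^{\lfloor d/2\rfloor})$ vertices.
\end{proof}

\subsection{An interval that is neither a ball nor a sphere}

Directing two chords the same way gives a topological counterexample.

\begin{ex}\label{mobius-two}
Let $P$ be a hexagon formed by the directed paths $\hat0\to x_i\to x_i'\to\hat1$ for $i=1,2$. Take the three edges of the $i$-th path as $D_i,F_i,U_i$. This is a system of two gates. Choose $\eps_1=\eps_2=+$. Lemmas~\ref{gamma-hasse} and~\ref{realization} give a simple 4-polytope whose directed graph $\Gamma$ is a Hasse diagram. For a vertex $b$ of $B^0$, we have $(x,b)\le(x',b')$ exactly when $x\le x'$ and $b\le b'$ in $B^+$, except that $B^0$ replaces $B^+$ when $x=x'\in\{\hat0,\hat1\}$.

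Let $\alpha$ take the value $1$ at $\hat0,\hat1$, the value $-1$ at $x_1,x_2$, and $0$ elsewhere. Let $\beta$ take the value $1$ at $s,t$, the value $-1$ at $\ell_0,r_0$, and $0$ elsewhere. Using brackets for indicator functions, put
\[
f(x,b)=\alpha(x)\beta(b)+[x=\hat1]\bigl([b=t]-[b=r_1]\bigr).
\]
We check that $f(x,b)=\mu((\hat0,s),(x,b))$ by summing $f$ over all elements weakly below $(x',b')$.
\begin{itemize}
\item If $x'=\hat0$, the sum is $[b'=s]$.
\item If $x'\in F_i$, the terms with $x=\hat0$ cancel those with $x=x_i$, and the sum is $0$.
\item If $x'=\hat1$, the terms with $x\in\{\hat0,x_1,x_2\}$ contribute
\[
-\sum_{b\le b'\text{ in }B^+}\beta(b)=-[b'=s]+[b'\in\{r_1,r_2\}].
\]
The terms with $x=\hat1$ contribute $[b'=s]-[b'\in\{r_1,r_2\}]$, and again the sum is $0$.
\end{itemize}
Hence $\mu((\hat0,s),(\hat1,t))=2$. The order complex of this open interval is not homotopy equivalent to a ball or a sphere.
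\end{ex}

\section{Further questions and remarks}\label{further}

\begin{rk}
The 2-face property is strictly weaker than directional simplicity, even for lattices. Consider the polytope
\[
\{(x,y)\in\reals\times\reals^3:\ |x|\le1,\ |y_i|\le2-|x|\text{ for }i=1,2,3\}
\]
with $\bc=(4,1,1,1)$. Its lattice is the product of a three-element chain with the Boolean lattice of rank three, and it has the 2-face property. The eight vertices with $x=0$ form a Boolean interval but not a face. So the description of the spherical intervals in Theorem~\ref{topology} requires more than the 2-face property.
\end{rk}

\begin{qn}
If $G(P,\bc)$ has the 2-face property and is the Hasse diagram of a lattice, must each open interval still be homotopy equivalent to a ball or a sphere?
\end{qn}

Theorem~\ref{thirteen} shows that further homotopy types arise when $P$ is unrestricted. We do not know how far this goes.

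\begin{qn}
Is every finite lattice an interval in a lattice whose Hasse diagram is some $G(P,\bc)$?
\end{qn}

Finally, Theorem~\ref{intro-long} concerns the longest directed paths. It leaves open whether the Hasse diagram property guarantees the existence of short ones.

\begin{qn}
Let $P$ be a simple $d$-polytope with $n$ facets such that $G(P,\bc)$ is a Hasse diagram. Is there a directed path of length at most $n-d$ from each vertex to the sink?
\end{qn}

\end{document}
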